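\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf A short proof of the congruences modulo arbitrary powers of $5$ and $7$ for partition diamonds with $(n+1)$ copies of $n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Andrews and Paule's function $PDN1(N)$ counts the partition diamonds with $(n+1)$ copies of $n$ whose links add up to $N$. In answer to a question of Andrews and Paule, Du and Yao proved three families of congruences for this function modulo powers of $5$ and two modulo powers of $7$. Their proof uses modular equations and extensive computer calculations. We give a short proof of all five families that can be checked by hand. One estimate for the Atkin $U$-operator, derived from the classical trace to $\Gamma_0(2)$, serves for both primes. Each factor of $5$ or $7$ then comes from the absence of cusp forms of small weight, except for one factor of $5$, which comes from the series of Euler and Jacobi for $\eta$ and $\eta^3$.

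\section{Introduction}

The purpose of this paper is to give a simple proof of Du and Yao's congruences for partition diamonds with $(n+1)$ copies of $n$. We first recall these objects.

A plane partition diamond, in the sense of Andrews, Paule and Riese \cite{APR}, consists of non-negative integers $a_1,a_2,\ldots$ with
\[
a_{3i+1}\geq a_{3i+2}\geq a_{3i+4},\qquad a_{3i+1}\geq a_{3i+3}\geq a_{3i+4}\qquad(i\geq0).
\]
The parts $a_1,a_4,a_7,\ldots$ are its links. In the variant studied by Andrews and Paule \cite{AP}, a link of size $n$ is one of the $n+1$ copies $n_0,n_1,\ldots,n_n$, every other part has subscript $0$, and the inequality between parts $m_i$ and $n_j$ is read as $m-n-i-j\geq0$. They wrote $PDN1(N)$ for the number of such diamonds whose links have sum $N$, and showed that
\begin{equation}\label{gf}
\sum_{n=0}^\infty PDN1(n)q^n=\frac{J_2^2}{J_1^5},\qquad J_k:=\prod_{n=1}^\infty(1-q^{kn}).
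\end{equation}
This is the only property of $PDN1(n)$ that we use.

Andrews and Paule also obtained the congruences
\begin{gather*}
PDN1(25n+24)\equiv0\pmod 5,\qquad PDN1(7n+5)\equiv0\pmod7,\\
PDN1(125n+74)\equiv PDN1(125n+124)\equiv0\pmod{25},\qquad PDN1(49n+47)\equiv0\pmod{49}.
\end{gather*}
Lin and Wang, who met the product \eqref{gf} in another partition problem, proved those in the first line and conjectured those in the second. Bian, Tang, Xia and Xue proved the two congruences modulo $25$, and Chen, Liu and Yao found congruences modulo $125$ and $625$; see \cite[Sect.~1]{DY} for references. Andrews and Paule asked for infinite families of Ramanujan's type, and Du and Yao \cite{DY} supplied them in the following two theorems.

\begin{theorem}\label{Th5}
Let $n\geq0$, $\alpha\geq1$ and $r\in\{71,119\}$. Then
\begin{align}
PDN1\left(5^{2\alpha}n+\frac{23\cdot5^{2\alpha}+1}{24}\right)&\equiv0\pmod{5^\alpha},\label{c5a}\\
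PDN1\left(5^{2\alpha+1}n+\frac{r\cdot5^{2\alpha}+1}{24}\right)&\equiv0\pmod{5^{\alpha+1}}.\label{c5b}
\end{align}
\end{theorem}

\begin{theorem}\label{Th7}
Let $n\geq0$ and $\alpha\geq1$. Then
\begin{align}
PDN1\left(7^{2\alpha-1}n+\frac{17\cdot7^{2\alpha-1}+1}{24}\right)&\equiv0\pmod{7^\alpha},\label{c7a}\\
PDN1\left(7^{2\alpha}n+\frac{23\cdot7^{2\alpha}+1}{24}\right)&\equiv0\pmod{7^{\alpha+1}}.\label{c7b}
\end{align}
\end{theorem}

These are counterparts of Watson's congruences \cite{Watson} for the partition function $p(n)$, and the proof in \cite{DY} follows Watson's plan. It uses modular equations of orders $5$ and $7$ and ten lemmas on valuations, each divided into cases, whose initial values are computed in a Mathematica supplement. For \eqref{c5b} it also uses an algorithm of Chen, Du and Zhao and four applications of Sturm's theorem.

Our proof needs no modular equation, no computer and no result of \cite{DY}. For $\ell\in\{5,7\}$ we define modules $\Lambda_n$ of $q$-series that are $\ell$-adically approximated by cusp forms for $\Gamma_0(2)$ of controlled weight. We show that the operator $U=U_\ell$ satisfies
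\[
U(\Lambda_n)\subseteq\Lambda_m\qquad\text{if $m-n$ is odd and $\ell m>n+5$}.
\]
The modules $\Lambda_1$ and $\Lambda_2$ are divisible by $\ell$ because there are no cusp forms of small weight. The congruences follow by passing through $\Lambda_2$ at every second step.

Several of the ideas are due to others. Lowering the level by a trace, after multiplying by a form congruent to $1$, is Serre's device \cite[\S3]{Serre}. Dividing by powers of $E_{\ell-1}$ goes back to Katz \cite{Katz}, and our Lemma~\ref{estimate} is an elementary version of the bounds for $U$ on Katz expansions, such as those of Wan \cite{Wan}. Folsom, Kent and Ono \cite{FKO} and Boylan and Webb \cite{BW} studied $p(n)$ by following weights modulo powers of $\ell$, and Calegari \cite{Calegari} interpreted the classical congruences through overconvergent forms.

The closest work is that of Wang \cite{Wang}, who treats general eta-quotient multipliers without modular equations, using two lattices of Katz expansions that $U$ maps into each other. After a computation modulo $\ell$ in two small spaces, \cite[Theorem~C]{Wang} gives \eqref{c5a}. It also gives Theorem~\ref{Th7} with one factor of $7$ fewer, and Wang shows for $p(n)$ how to recover such a factor. That theory rests on rigid analytic modular curves and the canonical subgroup. Here the required estimate is derived from the transformation law of $\eta$ and a classical trace, and it is precise enough to give \eqref{c5b} as well.

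Sect.~\ref{pre} recalls the classical facts that we need and defines the modules $\Lambda_n$. In Sect.~\ref{five} we prove the estimate for both primes and deduce Theorem~\ref{Th5}. Theorem~\ref{Th7} is proved in Sect.~\ref{seven}, and Sect.~\ref{end} contains some remarks.

\section{Preliminaries}\label{pre}

Throughout, $\ell\in\{5,7\}$, $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane $\mathbb H$, and $\eta(\tau)=q^{1/24}J_1$. Let $\cO$ be the ring of rational numbers with denominator prime to $\ell$, and let $\cR=\cO((q^{1/24}))$. Congruences between series are taken in $\cR$. The Atkin $U$-operator is
\[
U\Big(\sum_N c(N)q^{N/24}\Big):=\sum_N c(\ell N)q^{N/24}.
\]
On series in integral powers of $q$ it is the usual operator $f\mapsto\frac1\ell\sum_{\lambda=0}^{\ell-1}f\big(\frac{\tau+\lambda}{\ell}\big)$. For $f,g\in\cR$,
\begin{equation}\label{UV}
U\big(f(\tau)g(\ell\tau)\big)=g(\tau)\,U(f).
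\end{equation}

The following observation is proved by comparing coefficients in increasing order.

\begin{lemma}\label{tri}
Let $g_1,\ldots,g_s\in\cR$ have distinct leading terms $q^{b_1},\ldots,q^{b_s}$. Let $z_i\in\mathbb C$, $e\geq0$ and $y\leq\infty$. If the coefficient of $q^b$ in $\sum z_ig_i$ lies in $\ell^e\cO$ for every $b<y$, then $z_i\in\ell^e\cO$ whenever $b_i<y$.
\end{lemma}

By a \emph{form} for $\Gamma_0(N)$ we mean a modular form of even integral weight and trivial character that is holomorphic on $\mathbb H$, with poles allowed at the cusps. We use a special case of the standard criterion for eta-quotients \cite[Theorems 1.64 and 1.65]{Ono}.

\begin{theorem}\label{eta}
Let $N$ be prime, and let $r,s$ be even integers with $4\mid r+s$ and $r+Ns\equiv Nr+s\equiv0\pmod{24}$. Then $\eta^r(\tau)\eta^s(N\tau)$ is a form of weight $(r+s)/2$ for $\Gamma_0(N)$ without zeros in $\mathbb H$. Its orders at the two cusps $\infty$ and $0$ are $(r+Ns)/24$ and $(Nr+s)/24$.
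\end{theorem}

Let $E_k$ be the Eisenstein series of level one with constant term $1$. The functions
\[
A:=2E_2(2\tau)-E_2(\tau)=1+24q+\cdots,\quad
B:=\frac{\eta^{16}(2\tau)}{\eta^8(\tau)}=q+\cdots,\quad
C:=\frac{\eta^{16}(\tau)}{\eta^8(2\tau)}=1-16q+\cdots
\]
are holomorphic forms for $\Gamma_0(2)$ of weights $2,4,4$ with integer coefficients, and $BC^2=\eta^{24}(\tau)$. For even $k\geq0$, the holomorphic forms of weight $k$ for $\Gamma_0(2)$ make up a space of dimension $\lfloor k/4\rfloor+1$ \cite[Theorem 3.5.1]{DS}. The products $A^aB^bC^c=q^b+\cdots$ of weight $k$ with $a\in\{0,1\}$ and $b,c\geq0$ are therefore a basis. Comparing the coefficients of $1$ and $q$ gives
\begin{equation}\label{ids}
A^2=C+64B,\qquad E_4=C+256B,\qquad E_6=A(C-512B).
\end{equation}
Clearing poles with a power of $BC^2$, we see that every form of weight $k$ for $\Gamma_0(2)$ is a finite sum
\begin{equation}\label{basis}
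\sum_{\substack{u,v\in\Z\\ 2\epsilon+4u+4v=k}}z_{u,v}A^\epsilon B^uC^v,\qquad z_{u,v}\in\mathbb C,
\end{equation}
where $\epsilon\in\{0,1\}$ is determined by $k$.

Next, put
\[
E:=E_{\ell-1},\qquad h:=\frac{\eta^\ell(\tau)}{\eta(\ell\tau)},\qquad H:=h^2,\qquad
t:=\left(\frac{\eta(\ell\tau)}{\eta(\tau)}\right)^{24/(\ell-1)}=BC^2h^{-24/(\ell-1)}.
\]
Both $E$ and $h$ lie in $1+\ell q\Z[[q]]$. Half-integral powers of series with constant term $1$ are defined by the binomial series, so that $E^{\pm1/2}\in1+\ell q\cO[[q]]$.

\begin{lemma}\label{poly}
There are polynomials $P_1,P_2\in X\cO[X]$ of degree at most $(\ell^2-1)/12$ such that
\[
E(\tau)=H\cdot\big(1+\ell P_1(t)\big),\qquad E(\ell\tau)=H\cdot\big(1+\ell P_2(t)\big).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{eta}, $H$ is a form of weight $\ell-1$ for $\Gamma_0(\ell)$ whose only zero is at the cusp $0$, of order $(\ell^2-1)/12$. Likewise $t=q+\cdots$ is a form of weight $0$ whose only pole is a simple one at $0$. Hence $E(\tau)/H$ and $E(\ell\tau)/H$ are polynomials in $t$ of degree at most $(\ell^2-1)/12$. Both lie in $1+\ell q\Z[[q]]$, so Lemma~\ref{tri} gives the assertion.
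\end{proof}

For $g$ of weight $k$ and $\gamma=\mat abcd$ of positive determinant, write $g|\gamma=(\det\gamma)^{k/2}(c\tau+d)^{-k}g(\gamma\tau)$. This operation respects products. For $Q\in\{2,\ell\}$, fix a matrix $W_Q=\mat{Qa}{b}{2\ell c}{Qd}$ of determinant $Q$ with $a,b,c,d\in\Z$. We recall from \cite{AL} that $W_Q$ normalizes $\Gamma_0(2\ell)$ and $\Gamma_0(Q)$, and that $W_2$ and $W_\ell$ act as commuting involutions on forms for $\Gamma_0(2\ell)$. On forms for $\Gamma_0(Q)$, the matrix $W_Q$ acts as $\mat0{-1}Q0$. On forms $g$ of weight $k$ for $\Gamma_0(2\ell/Q)$, it acts by $g|W_Q=Q^{k/2}g(Q\tau)$.

The next lemma is the classical trace from level $2\ell$ to level $2$; compare \cite{AL} and \cite[\S3]{Serre}.

\begin{lemma}\label{trace}
If $\psi$ is a form of weight $k$ for $\Gamma_0(2\ell)$, then
\[
T(\psi):=U(\psi)+\ell^{k/2-1}\psi|W_\ell
\]
is a form of weight $k$ for $\Gamma_0(2)$, and $T(\psi)|W_2=T(\psi|W_2)$.
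\end{lemma}

\begin{proof}
The identity and the matrices $\ell^{-1}W_\ell\mat1\lambda0\ell$ with $0\leq\lambda<\ell$ lie in $\Gamma_0(2)$, and their bottom rows run through the projective line modulo $\ell$. So they represent $\Gamma_0(2\ell)\backslash\Gamma_0(2)$. Summing over them shows that the trace of $\psi|W_\ell$ to $\Gamma_0(2)$ is $\ell^{1-k/2}T(\psi)$. Since $W_2$ normalizes both groups, it commutes with the trace, and it also commutes with $W_\ell$.
\end{proof}

\begin{lemma}\label{AL}
Let $\psi=A^aB^bC^cH^i(\tau)H^j(2\tau)$ have weight $k$, where $a\in\{0,1\}$ and $b,c,i,j\in\Z$. Then, for some integer $s$,
\[
\ell^{k/2-1}\psi|W_\ell\in\ell^{k+i+j-1}\cR,\qquad
\psi|W_2=\pm2^sA^aB^cC^bH^j(\tau)H^i(2\tau).
\]
\end{lemma}

\begin{proof}
From $\eta^2(-1/\tau)=-\sqrt{-1}\,\tau\,\eta^2(\tau)$ we get
\[
B|W_2=C/64,\qquad C|W_2=64B,\qquad H|W_\ell=\pm\ell^{(\ell-1)/2+1}\frac{\eta^{2\ell}(\ell\tau)}{\eta^2(\tau)}.
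\]
Then $A|W_2=\pm A$ by \eqref{ids}. The involution $W_2$ also interchanges $H(\tau)$ and $2^{(\ell-1)/2}H(2\tau)$, which proves the second formula. Since the two involutions commute, $W_\ell$ sends $H(2\tau)$ to $(H|W_\ell)(2\tau)$. Finally, if $g=A^aB^bC^c$ has weight $w$, then $g|W_\ell=\ell^{w/2}g(\ell\tau)$. Multiplying these formulas gives $\psi|W_\ell\in\ell^{k/2+i+j}\cR$.
\end{proof}

We now introduce the spaces in which our generating functions lie. We allow fractional exponents by setting $B^bC^c:=\eta^{16c-8b}(\tau)\eta^{16b-8c}(2\tau)$. In this notation \eqref{gf} reads
\[
F:=\sum_{n=0}^\infty PDN1(n)q^{n-1/24}=\frac{\eta^2(2\tau)}{\eta^5(\tau)}=B^{-1/24}C^{-1/3}.
\]
For an integer $n\geq0$, a \emph{monomial of index $n$} is a product $A^aB^bC^c$ with
\begin{equation}\label{index}
a\in\{0,1\},\qquad b\in-\frac{\ell^n}{24}+\Z,\qquad c\in-\frac{\ell^n}{3}+\Z,\qquad 2a+4b+4c=k_n:=\frac{(\ell-1)n-3}{2}.
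\end{equation}
For example, $F$ has index $0$. As $\ell^2\equiv1\pmod{24}$, the classes of $b$ and $c$ modulo $\Z$ depend only on the parity of $n$. A monomial of index $n$ is $F^{\ell^n}$ times a product of integral powers of $A,B,C$. It lies in $q^b(1+q\Z[[q]])$ and is determined by $n$ and $b$.

Let $S_n$ be the $\cO$-span of the monomials of index $n$ that are cuspidal, that is, have $b>0$ and $c>0$. Define
\[
M_n:=E^{-n/2}S_n,\qquad
\Lambda_n:=\bigcap_{j\geq0}\big(M_{n+4j}+\ell^{j+1}\cR\big).
\]
The factor $E^{-n/2}$ formally brings the weight back to $-3/2$, the weight of $F$.

\begin{lemma}\label{modules}
For $n,j\geq0$ we have $M_n\subseteq M_{n+2}$ and $M_n\cap\ell^j\cR=\ell^jM_n$. Moreover,
\begin{equation}\label{gain}
\Lambda_1\subseteq\ell\Lambda_5,\qquad\Lambda_2\subseteq\ell\Lambda_6.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ids}, $ES_n\subseteq S_{n+2}$, which is the first assertion. The second follows from Lemma~\ref{tri}, since $E^{1/2}$ is a unit of $\cR$.

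A cuspidal monomial of index $1$ would have $4b\geq17/6$, whereas $k_1\leq3/2$. One of index $2$ would have $4b+4c\geq23/6+8/3=13/2$, whereas $k_2\leq9/2$. Hence $M_1=M_2=0$. Now let $\phi\in\Lambda_n$ with $n\in\{1,2\}$. Taking $j=0$ in the definition gives $\phi\in\ell\cR$. For each $j\geq0$ there is $g\in M_{n+4+4j}$ with $\phi\equiv g\pmod{\ell^{j+2}}$. Then $g\in\ell\cR$, so $g/\ell\in M_{n+4+4j}$ and $\phi/\ell\equiv g/\ell\pmod{\ell^{j+1}}$. Thus $\phi/\ell\in\Lambda_{n+4}$.
\end{proof}

\section{Congruences modulo the powers of $5$}\label{five}

\subsection{The generating functions}

For either prime $\ell$ and for $\alpha\geq1$, put
\begin{equation}\label{L}
L_\alpha:=U^\alpha(F)=\sum_{\substack{N\geq1\\ \ell^\alpha N\equiv-1\ (\mathrm{mod}\ 24)}}PDN1\left(\frac{\ell^\alpha N+1}{24}\right)q^{N/24}.
\end{equation}
We shall deduce Theorem~\ref{Th5} from the following description of these series.

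\begin{theorem}\label{L5}
Let $\ell=5$. For $\alpha\geq1$ we have $L_{2\alpha-1}\in5^{\alpha-1}\Lambda_3$ and $L_{2\alpha}\in5^\alpha\Lambda_6$.
\end{theorem}

\subsection{Fundamental lemmas}

The three lemmas of this subsection hold for both $\ell=5$ and $\ell=7$. In each of them, $m$ and $n$ are non-negative integers with $m-n$ odd.

\begin{lemma}\label{twist}
Let $f=A^aB^bC^c$ be a monomial of index $n$ with $b\geq-1/24$ and $c\geq-1/3$. If the integer $e:=(\ell m-n-5)/2$ is positive, then
\[
U(fh^{m-n})\in S_m+\ell^e\cR.
\]
\end{lemma}

\begin{proof}
Put $\rho=\ell^m$ and $\psi=fh^{m-n}/F^\rho(\ell\tau)$. By \eqref{UV},
\[
U(fh^{m-n})=F^\rho\,U(\psi).
\]
Since $F(\ell\tau)=F^\ell(\tau)h^5(\tau)/h^2(2\tau)$, we have
\[
\psi=A^aB^{b'}C^{c'}H^i(\tau)H^\rho(2\tau),\qquad
b'=b+\frac{\ell\rho}{24},\quad c'=c+\frac{\ell\rho}{3},\quad i=\frac{m-n-5\rho}{2}.
\]
These exponents are integers, because $m-n$ is odd and so $\ell\rho\equiv\ell^n\pmod{24}$. Thus $\psi$ is a form for $\Gamma_0(2\ell)$. Its weight is $k=k_m+3\rho/2$, and
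\[
k+i+\rho-1=k_m+\frac{m-n}{2}-1=e.
\]
Lemmas~\ref{trace} and \ref{AL}, applied to $\psi$ and to $\psi^*=A^aB^{c'}C^{b'}H^\rho(\tau)H^i(2\tau)$, give
\begin{equation}\label{two}
T(\psi)\equiv U(\psi),\qquad T(\psi)|W_2\equiv\pm2^s\,U(\psi^*)\pmod{\ell^e}.
\end{equation}

Expand $T(\psi)$ as in \eqref{basis}. Then
\[
T(\psi)=\sum z_{u,v}A^\epsilon B^uC^v,\qquad
T(\psi)|W_2=\pm\sum64^{v-u}z_{u,v}A^\epsilon B^vC^u,
\]
and $z_{u,v}\in\cO$ by Lemma~\ref{tri}. The series $U(\psi)$ has no exponent below $b'/\ell$, and $U(\psi^*)$ has none below $c'/\ell$. By \eqref{two} and Lemma~\ref{tri}, we therefore have $z_{u,v}\in\ell^e\cO$ unless $u\geq b'/\ell$ and $v\geq c'/\ell$.

It follows that, modulo $\ell^e$, the series $F^\rho U(\psi)$ is an $\cO$-linear combination of monomials $A^\epsilon B^{u-\rho/24}C^{v-\rho/3}$ of index $m$ with
\[
u-\frac\rho{24}\geq\frac b\ell>-\frac1{24},\qquad v-\frac\rho3\geq\frac c\ell>-\frac13.
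\]
These two exponents are non-zero integer multiples of $1/24$ and $1/3$, respectively. Hence both are positive, and the monomials lie in $S_m$.
\end{proof}

We next replace $h$ by $E^{1/2}$.

\begin{lemma}\label{estimate}
Let $\phi\in M_n$, or let $n=0$ and $\phi=F$. If $j\geq0$ and $\ell m-n-5>2(\ell+1)j$, then
\[
U(\phi)\in M_m+\ell^{j+1}\cR.
\]
\end{lemma}

\begin{proof}
By linearity we may take $\phi=E^{-n/2}f$ with $f$ as in Lemma~\ref{twist}. By \eqref{UV} and Lemma~\ref{poly},
\[
E^{m/2}U(\phi)=U\Big(fh^{m-n}\big(1+\ell P_1(t)\big)^{-n/2}\big(1+\ell P_2(t)\big)^{m/2}\Big).
\]
Expand the last two factors by the binomial theorem. Modulo $\ell^{j+1}$, the right side becomes an $\cO$-linear combination of the series
\[
\ell^s\,U(ft^ih^{m-n}),\qquad 0\leq s\leq j,\quad 0\leq i\leq\frac{(\ell^2-1)s}{12}.
\]
Now $ft^ih^{m-n}=fB^iC^{2i}h^{m-n'}$, where $n'=n+24i/(\ell-1)$. The integer $n'$ has the parity of $n$, and $fB^iC^{2i}$ is a monomial of index $n'$. Since $n'\leq n+2(\ell+1)s$, we have
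\[
\frac{\ell m-n'-5}{2}>(\ell+1)(j-s)\geq j-s.
\]
So Lemma~\ref{twist} gives $U(ft^ih^{m-n})\in S_m+\ell^{j-s+1}\cR$. Therefore $E^{m/2}U(\phi)\in S_m+\ell^{j+1}\cR$.
\end{proof}

\begin{lemma}\label{step}
If $\ell m>n+5$, then $U(\Lambda_n)\subseteq\Lambda_m$. If $m$ is odd and $\ell m>5$, then $U(F)\in\Lambda_m$.
\end{lemma}

\begin{proof}
Let $\phi\in\Lambda_n$, and choose $g_i\in M_{n+4i}$ with $\phi\equiv g_i\pmod{\ell^{i+1}}$ for $i\geq0$. Put $g_{-1}=0$. By Lemma~\ref{modules}, $g_i-g_{i-1}=\ell^i\phi_i$ with $\phi_i\in M_{n+4i}$. Thus, for each $j\geq0$,
\[
\phi\equiv\phi_0+\ell\phi_1+\cdots+\ell^j\phi_j\pmod{\ell^{j+1}}.
\]
For $0\leq i\leq j$ we have
\[
\ell(m+4j)-(n+4i)-5>4\ell j-4i\geq2(\ell+1)(j-i),
\]
so $U(\phi_i)\in M_{m+4j}+\ell^{j-i+1}\cR$ by Lemma~\ref{estimate}. Hence $U(\phi)\in M_{m+4j}+\ell^{j+1}\cR$ for every $j$, which is the first assertion. The same inequality with $n=i=0$ allows us to apply Lemma~\ref{estimate} to $F$, and this gives the second.
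\end{proof}

\begin{proof}[Proof of Theorem \ref{L5}]
For $\ell=5$, Lemma~\ref{step} and \eqref{gain} give
\[
U(F)\in\Lambda_3,\qquad U(\Lambda_3)\subseteq\Lambda_2\subseteq5\Lambda_6,\qquad U(\Lambda_6)\subseteq\Lambda_3,
\]
because $15>5$, $10>8$ and $15>11$. The theorem follows by induction on $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{Th5}}

By Theorem~\ref{L5}, every coefficient of $L_{2\alpha}$ is divisible by $5^\alpha$. Taking $N=24n+23$ in \eqref{L} gives \eqref{c5a}.

Since $E^{-3}\equiv1\pmod5$, Theorem~\ref{L5} also shows that $5^{-\alpha}L_{2\alpha}$ is congruent modulo $5$ to an element of $S_6$. As $k_6=21/2$, the cuspidal monomials of index $6$ are $GB$ and $GC$, where
\[
G=B^{23/24}C^{2/3}=\eta^3(\tau)\eta^{10}(2\tau).
\]
Because $E=C+256B$, the module $S_6$ is also spanned by $GB$ and $GE$. From $\eta^5(\tau)\equiv\eta(5\tau)\pmod5$ we get
\[
GB=\frac{\eta^{26}(2\tau)}{\eta^5(\tau)}\equiv\eta(2\tau)\,\frac{\eta^5(10\tau)}{\eta(5\tau)},\qquad
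GE\equiv\eta^3(\tau)\,\eta^2(10\tau)\pmod5.
\]
The identities of Euler and Jacobi state that
\[
\eta(2\tau)=\sum_{k\in\Z}(-1)^kq^{2(6k+1)^2/24},\qquad
\eta^3(\tau)=\sum_{k\geq0}(-1)^k(2k+1)q^{3(2k+1)^2/24},
\]
and $\eta(5\tau)$ and $\eta(10\tau)$ are series in $q^{5/24}$. Neither twice a square nor three times a square is congruent to $\pm1$ modulo $5$. Hence the coefficient of $q^{N/24}$ in $5^{-\alpha}L_{2\alpha}$ is divisible by $5$ whenever $N\equiv\pm1\pmod5$. Taking $N=120n+71$ and $N=120n+119$ in \eqref{L} gives \eqref{c5b}. \qed

\section{Congruences modulo the powers of $7$}\label{seven}

\subsection{The generating functions}

Now let $\ell=7$, and define $L_\alpha$ by \eqref{L}. The numbers in \eqref{c7a} and \eqref{c7b} are the coefficients of $q^{n+17/24}$ in $L_{2\alpha-1}$ and of $q^{n+23/24}$ in $L_{2\alpha}$, respectively. So Theorem~\ref{Th7} is contained in the following statement.

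\begin{theorem}\label{L7}
Let $\ell=7$. For $\alpha\geq1$ we have $L_{2\alpha-1}\in7^\alpha\Lambda_5$ and $L_{2\alpha}\in7^{\alpha+1}\Lambda_6$.
\end{theorem}

\subsection{Proof of Theorem \ref{L7}}

Lemma~\ref{step} and \eqref{gain} give
\[
U(F)\in\Lambda_1\subseteq7\Lambda_5,\qquad U(\Lambda_5)\subseteq\Lambda_2\subseteq7\Lambda_6,\qquad U(\Lambda_6)\subseteq\Lambda_5,
\]
because $7>5$, $14>10$ and $35>11$. The theorem follows by induction on $\alpha$. \qed

\section{Concluding Remarks}\label{end}

The proof accounts for the different exponents in \eqref{c5a} and \eqref{c7b}. For both primes, every second application of $U$ gains a factor of $\ell$ because $S_2=0$. The first application gains a further factor if Lemma~\ref{step} places $U(F)$ in $\Lambda_1$, and the condition for this is $\ell>5$.

The proof also identifies the odd terms of the sequence for $\ell=5$. Here $S_3$ is spanned by $B^{19/24}C^{1/3}=\eta^{10}(2\tau)/\eta(\tau)$. So by Theorem~\ref{L5}, for each $\alpha\geq1$ there is an integer $c_\alpha$ such that
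\[
\sum_{n=0}^\infty PDN1\left(5^{2\alpha-1}n+\frac{19\cdot5^{2\alpha-1}+1}{24}\right)q^n\equiv5^{\alpha-1}c_\alpha\frac{J_{10}^2}{J_1}\pmod{5^\alpha}.
\]

\end{document}
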